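# The multiple Green function of a flat torus has at most $n/2+O(1)$ pairs of nontrivial critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved that the multiple Green function $G_n$ of a flat torus has at most $n$ pairs of nontrivial critical points, and asked whether this is optimal for $n\ge4$. We prove that the maximum over all tori is $n/2+O(1)$. We also find the limit of the number of pairs divided by $n$ on every fixed torus.

## 1. Introduction

Let $\mathcal L=\mathbb Z+\mathbb Z\tau$, let $G$ be the Green function of $\mathbb C/\mathcal L$, and put
$$G_n(z_1,\dots,z_n)=\sum_{i<j}G(z_i-z_j)-n\sum_iG(z_i).$$
A critical point $\{a_i\}$ is *trivial* if $\{a_i\}=\{-a_i\}$. Let $\mathcal N_n(\tau)$ be the number of pairs $\pm\{a_i\}$ of nontrivial critical points. By Chai, Lin and Wang [CLW], this is also the number of even solutions of $\Delta u+e^u=8\pi n\delta_0$, and the number of $B$ for which the Lamé equation
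$$y''=(n(n+1)\wp+B)y \tag{1}$$
has unitary monodromy.

**Previous results.** Lin and Wang [LW1] proved $\mathcal N_1\le1$. Eremenko [E] proved that $\mathcal N_n$ is finite. Chen and Lin [CL1] proved that $\mathcal N_n=0$ on rectangular tori. The best general bound is $\mathcal N_n\le n$, due to Chen and Lin [CL2]. They showed that it is attained for $n=2,3$ and left its optimality for $n\ge4$ open.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $n\ge1$,*
$$\lceil n/2\rceil\le\max_\tau\mathcal N_n(\tau)\le n/2+C.$$

The upper bound is the main new result. It is sharp up to the additive constant, and it shows that the bound $n$ is attained for only finitely many $n$. We do not compute $C$, so we do not identify those $n$. The lower bound comes from symmetric solutions, which were studied in [EG]. We include a short proof of it without claiming novelty.

Our second new result concerns a fixed torus. If the torus is not rectangular, the half-period values $e_1,e_2,e_3$ of $\wp$ span a nondegenerate triangle $T$. Put $P(x)=\prod(x-e_j)$. Lemma 4 defines a point $E_*\in T$, the classical Chebotarev point, for which the positive numbers
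$$m_j=\frac1\pi\left|\int_{e_j}^{E_*}\sqrt{\frac{x-E_*}{P(x)}}\,dx\right|$$
have sum $1$. Call $e_j$ an *apex* if the two sides of $T$ at $e_j$ have equal length.

**Theorem 2.** *For every non-rectangular torus,*
$$\lim_{n\to\infty}\frac{\mathcal N_n(\tau)}n=\frac12\sum_{e_j\text{ an apex}}m_j .$$
*In particular, the limit is $0$ unless the torus is rhombic, and it is $1/2$ only for the hexagonal torus.*

**Method.** By [CL2], it suffices to produce many trivial critical points with each sign of the Hessian. We find about $n$ sites on three arcs, each carrying two nearby roots of the Lamé spectral polynomial. The two Hessians have opposite signs unless a certain phase is nearly a half-integer. Away from rectangular tori, this cannot happen at two consecutive sites. Near rectangular tori it happens rarely.

The three arcs appear in the work of Shapiro, Takemura and Tater on Heun spectral polynomials [STT]. The use of Wronskians of recessive solutions as monodromy coordinates is familiar from WKB theory; see [GMN].

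**Results used.** All solutions of (1) are meromorphic in $\mathbb C$. Besides the results above, we use the following.

- **(F1)** [CLW] The trivial critical points $\{a_i\}$ correspond bijectively to the distinct roots of a polynomial $\ell_n(B)\in\mathbb Q[g_2,g_3][B]$ of degree $2n+1$. At such a root, (1) has a solution $y$ with $y^2=\prod(\wp-\wp(a_i))$. If $\ell_n(B)\ne0$, the monodromy is diagonalizable.
- **(F2)** [LW2, Theorem 1.1 and the proof of Theorem 3.4] At a trivial critical point, $(-1)^n\det D^2G_n$ is a nonnegative multiple of $\operatorname{Im}(\overline{\chi(1)}\chi(\tau))$. Here $\chi(\omega)$ is the period of $dz/y^2$ along $\omega$.
- **(F3)** [CL2, Theorem 1.1 and §4.3] Nontrivial critical points are nondegenerate. For a dense set of $\tau$, all critical points are nondegenerate and $\mathcal N_n=n-T_n$, where $T_n$ counts the trivial critical points with $(-1)^n\det D^2G_n<0$.

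Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, $\mathrm i=\sqrt{-1}$, and $\lambda=n+\frac12$.

## 2. A counting criterion

Let $\psi=z^{n+1}+\cdots$ be the solution of (1) that vanishes at $0$. It is even or odd. For $\omega\in\mathcal L$, let $M_\omega y=y(\cdot+\omega)$ act on solutions. Write $[f,g]=fg'-f'g$ and
$$c(\omega)=\tfrac12\operatorname{tr}M_\omega,\qquad S(\omega)=[\psi,M_\omega\psi].$$
Evaluating the Wronskian at $-\omega/2$ gives
$$S(\omega)=\pm2\psi(\omega/2)\psi'(\omega/2)\qquad(\omega\notin2\mathcal L). \tag{2}$$

Fix a basis $\omega_1,\omega_2$, put $\omega_3=-\omega_1-\omega_2$, and write $S_j=S(\omega_j)$, $c_j=c(\omega_j)$. In this section we consider only those $B$ for which $S_1S_2S_3\ne0$.

The $M_\omega$ commute and $M_{\omega_1}$ is not scalar. Hence $M_\omega=c(\omega)I+S(\omega)H$ for a single traceless $H$ with $[\psi,H\psi]=1$. Write $H^2=\kappa I$. Then
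$$c_j^2-\kappa S_j^2=1,\qquad -S_k=c_jS_l+c_lS_j,\qquad c_k=c_jc_l+\kappa S_jS_l,$$
and therefore
$$S_k^2=S_j^2+S_l^2+2c_kS_jS_l. \tag{3}$$

**Lemma 3.**

(a) *If the ratios of the $S_j$ are real and the $|S_j|$ satisfy the strict triangle inequalities, then the monodromy is unitary.*

(b) *If $S_k^2=(S_l+\varepsilon S_j)^2$ with $\varepsilon=\pm1$, then $\ell_n(B)=0$. The sign of $\operatorname{Im}(\varepsilon S_j/S_l)$ does not depend on the cyclic triple used. We call it the sign of the root.*

(c) *If there are $g$ distinct roots of positive sign and $g$ of negative sign, then $\mathcal N_n(\tau)\le n-g$.*

*Proof.* (a) By (3), every $c_j$ lies in $(-1,1)$. So the commuting matrices $M_{\omega_j}$ have distinct eigenvalues of modulus one.

(b) By (3), $c_k=\varepsilon$. Hence $\kappa=0$, every $c_i=\pm1$, and $c_jc_l=\varepsilon$. The monodromy is not diagonalizable, so $\ell_n(B)=0$. The solution in (F1) is a multiple of $y=H\psi$.

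We have $(\psi/y)'=-y^{-2}$, and translation by $\omega_i$ adds $\chi_i=c_iS_i$ to $\psi/y$. Thus $\varepsilon S_j/S_l=\chi_j/\chi_l$. Since $\sum\chi_i=0$, the imaginary part of this ratio has the sign of $\operatorname{Im}(\bar\chi_1\chi_2)$.

(c) Take $\tau'$ close to $\tau$ in the dense set of (F3). Near each given root there is a root of $\ell_n(\cdot;\tau')$. There $c_i=\pm1$ by (F1), and the sign is unchanged by continuity. By (F2), each sign of the Hessian occurs at least $g$ times, so $T_n(\tau')\ge g$. Nondegenerate critical points persist, so $\mathcal N_n(\tau)\le\mathcal N_n(\tau')\le n-g$. ∎

## 3. Three periods and three arcs

Label the vertices of the closed triangle $T$ counterclockwise, and let $A_j$ be the angle at $e_j$. For $E\in T$, let $Q(x)=\sqrt{(x-E)/P(x)}$ be the branch outside $T$ with $Q\sim1/x$. Define $Z_j(E)$ by
$$\pi\mathrm i\,(1-Z_j)=\int_{e_k}^{e_l}Q\,dx, \tag{4}$$
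where the path runs just outside the side $[e_k,e_l]$. The $Z_j$ are continuous on $T$ and holomorphic inside. The residue at infinity gives $Z_1+Z_2+Z_3=1$.

Put $x=e_j+t(E-e_j)$, and let $\beta_i(t)\in[0,\pi)$ be the angle between the vectors $E-e_j$ and $e_i-x$. Contracting the paths onto the segments $[e_i,E]$ gives
$$Z_j=\frac{|E-e_j|}\pi\int_0^1\sqrt{\frac{1-t}t}\;\frac{e^{\mathrm i(\beta_k-\beta_l)/2}}{\sqrt{|x-e_k||x-e_l|}}\,dt. \tag{5}$$
The overall sign is fixed by continuity from the centre of an equilateral triangle, where $Z_j=1/3$. Hence $Z_j(e_j)=0$ and $\operatorname{Re}Z_j>0$ elsewhere. Also
$$\operatorname{Im}Z_j<0\ \text{ on }(e_j,e_k],\qquad \operatorname{Im}Z_j>0\ \text{ on }(e_j,e_l]. \tag{6}$$

For $E$ interior to $T$, put
$$\Lambda_j=\frac{(E-e_j)(e_k-e_l)}{(E-e_l)(e_k-e_j)},\qquad\text{so that}\quad \arg\Lambda_j=\angle Ee_je_k+\angle Ee_le_k\in(0,\pi). \tag{7}$$
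With $K(\Lambda)=\int_0^{\pi/2}(1-\Lambda\sin^2\theta)^{-1/2}d\theta$, we have
$$Z_j'=\pm\frac{K(\Lambda_j)}{\pi\sqrt{(E-e_l)(e_j-e_k)}},\qquad \sigma_j:=-\frac{Z_k'}{Z_j'}=\mathrm i\,\frac{K(1-\Lambda_j)}{K(\Lambda_j)}. \tag{8}$$
Indeed, both sides continue analytically in $(e_1,e_2,e_3,E)$ to a neighbourhood of the real configurations $e_l<e_k<E<e_j$. There (5) becomes $Z_j=\frac1\pi\int_E^{e_j}|Q|$ and $Z_k=\frac{\mathrm i}\pi\int_{e_k}^E|Q|$, and (8) is the classical evaluation of complete elliptic integrals.

We recall some standard facts. On $\mathbb C\setminus[1,\infty)$, the function $K$ has no zeros. The nome
$$q=e^{\pi\mathrm i\sigma}=\tfrac\Lambda{16}\bigl(1+\tfrac\Lambda2+\cdots\bigr)$$
is univalent there, satisfies $|q|<1$, and is real on $(-\infty,1)$. Thus $\operatorname{Im}\sigma_j>0$ and $0<\operatorname{Re}\sigma_j<1$. If $\Lambda_j$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$, then $|q|\asymp|\Lambda_j|$ and $\operatorname{Im}q\asymp\operatorname{Im}\Lambda_j$. In that case
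$$|K(\Lambda_j)|\asymp1,\qquad \operatorname{Im}\sigma_j\asymp|\sigma_j|\asymp1+\log^+\frac1{|\Lambda_j|},\qquad \sin(\pi\operatorname{Re}\sigma_j)\asymp\sin\arg\Lambda_j. \tag{9}$$

**Lemma 4.** *There is a unique $E_*\in T$ at which all $Z_j$ are real. It is interior, and $m_j=Z_j(E_*)>0$. There is an analytic arc $\Gamma_j$ in the interior of $T$, running from $E_*$ to $e_j$, along which $Z_j$ is real and decreases from $m_j$ to $0$. On $\Gamma_j$ we have $\operatorname{Im}Z_k=-\operatorname{Im}Z_l\ge0$.*

*Proof.* Choose continuous real functions $X_j$ with $\operatorname{Im}Z_j=X_k-X_l$. By (6), the closed set $\{X_j=\max_iX_i\}$ contains the side opposite $e_j$. These three sets cover $T$, so they have a common point $E_*$ by the Knaster–Kuratowski–Mazurkiewicz lemma. By (6), this point is interior.

Solve $dE/du=-1/Z_j'(E)$ starting at $E_*$. Then $Z_j=m_j-u$, and $\operatorname{Im}Z_k$ increases strictly by (8). Since $\operatorname{Re}Z_j>0$, the solution tends to $\partial T$ in finite time. Any limit point satisfies $X_j\le X_k=X_l$. By (6), the only such boundary point is $e_j$.

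Finally, $Z_j$ is conformal at $e_j$. So the arcs obtained from two choices of $E_*$ coincide as far as both are defined. Strict monotonicity of $\operatorname{Im}Z_k$ then gives uniqueness. ∎

## 4. Uniform geometry

The number $\mathcal N_n$ is unchanged when the lattice is multiplied by a nonzero complex number or conjugated. Put $x=\wp+\text{const}$ and translate $T$ accordingly. We may then assume
$$e_1=1,\quad e_2=d,\quad e_3=-d,\qquad \operatorname{Im}d>0,\qquad 2|d|\le|1-d|\le|1+d|.$$
Thus $|d|\le1/\sqrt3$ and $A_1\le A_3\le A_2$. Put $\delta=\pi-A_2$, so that $\delta/2\le A_3\le\delta$. We have $(dx/dz)^2=4P(x)$, and we write (1) as
$$y''=\bigl(\lambda^2(x-E)-x/4\bigr)y, \tag{10}$$
where $E$ is an affine function of $B$.

We work in two settings. In neither do the implied constants depend on $n$.

**Setting A.** We have $\delta\ge\eta$ for a fixed $\eta>0$. Every point of every $\Gamma_j$ is called *admissible*. Constants depend only on $\eta$. Note that $d$ may be arbitrarily small.

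**Setting B.** We have a sequence of triangles with $\delta\to0$ and $d\to d_*\in[0,\frac13]$. Fix a compact interval $I_1\subset(d_*,1)$ and, if $d_*>0$, a compact interval $I_3\subset(-d_*,d_*)$. For these $j$, a point $E\in\Gamma_j$ is *admissible* if $\operatorname{Re}E\in I_j$. Constants depend on $d_*$ and the intervals, and we may discard finitely many terms of the sequence.

For an admissible $E\in\Gamma_j$, put
$$s=|E|+|d|,\qquad \rho=\min_i|E-e_i|.$$

**Lemma 5.** *The following hold at admissible points $E\in\Gamma_j$.*

(a) *If $j=1$, then $|E-e_2|\asymp|E-e_3|\asymp s$ and $\rho\asymp s|E-1|$. If $j\ne1$, then $s\asymp|d|$, $\rho\asymp|E-e_j|$, and $|E-e_i|\asymp|e_j-e_i|$ for $i\ne j$.*

(b) *$\Lambda_j$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$. Moreover $|\Lambda_j|\asymp|d|\rho/s^2$ and $\sin\arg\Lambda_j\gtrsim\delta$.*

(c) *$|Z_j'|\asymp s^{-1/2}$ and $\rho/\sqrt s\gtrsim\min(Z_j,1-Z_j)$.*

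*Proof in Setting A.* Here $A_2,A_3\in[\eta/2,\pi-\eta]$. We first prove a quantitative form of (6).

*Claim.* Let $j\in\{2,3\}$, let $\{i,i',j\}=\{1,2,3\}$, and let $E$ be interior to $T$. If $\vartheta=\angle Ee_je_i$ is small enough in terms of $\eta$, then $\operatorname{Im}Z_j(E)$ has the same strict sign as on $(e_j,e_i]$.

Put $a=|e_i-e_j|$. Since $A_i\le\pi-\eta$, the sine rule gives $|E-e_j|\le(1+O(\vartheta))a$. For $t\le1-\sqrt\vartheta$, it follows that $\beta_i=O(\sqrt\vartheta)$, whereas $\beta_{i'}\ge A_j-\vartheta$. On this range, the imaginary part of the integrand in (5) has the asserted sign and is comparable to its modulus.

On the remaining range,
$$\int_{1-\sqrt\vartheta}^1|x-e_i|^{-1/2}dt\lesssim\vartheta^{1/4}a^{-1/2}.$$
Also $|x-e_{i'}|\asymp|e_j-e_{i'}|+t|E-e_j|$, which increases with $t$. So the remaining range contributes $O(\vartheta^{1/4})$ times the contribution of $t\le\frac12$. This proves the claim.

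By the claim and Lemma 4, both angles $\angle Ee_je_i$ are bounded below on $\Gamma_j$ for $j=2,3$. Likewise, $\angle Ee_2e_3$ and $\angle Ee_3e_2$ are bounded below on $\Gamma_1$. A lower bound on $\angle Ee_je_i$ gives $|E-e_i|\gtrsim|e_j-e_i|$. For $j=2,3$, the triangle lies within $2|d|$ of the line $e_je_1$, so $|E-e_j|\lesssim|d|$ on $\Gamma_j$. These facts give (a).

By (a) and (7), $|\Lambda_j|\asymp|d|\rho/s^2\lesssim1$. The angle bounds show that $\arg\Lambda_j$ is bounded below. It is bounded away from $\pi$ because
$$\arg\Lambda_1\le\pi-A_2,\qquad\arg\Lambda_2\le\pi-A_3,\qquad\arg\Lambda_3\le\pi-\angle Ee_3e_2.$$
This proves (b).

The first part of (c) follows from (8) and (9). If $j\ne1$, or if $j=1$ and $|E-1|\le\frac1{10}$, then (5) gives $Z_j\lesssim\rho/\sqrt s$. In the remaining case $\rho\asymp s$, and (4) gives $1-Z_1\lesssim\sqrt s$.

*Proof in Setting B.* Here $\rho\asymp s\asymp1$, so (a) is clear. The limit values of $\Lambda_1$ lie in a compact subset of $[0,1)$, and those of $\Lambda_3$ in a compact subset of $(-\infty,0)$. All assertions follow except the bound on $\sin\arg\Lambda_j$.

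For $j=1$, the barycentric coordinate of $E$ at $e_1$ is bounded below. Hence
$$\delta\ge\arg\Lambda_1\ge\angle Ee_3e_2\gtrsim\sin A_3\gtrsim\delta.$$
For $j=3$, we have $\arg\Lambda_3\to\pi$ and $\pi-\arg\Lambda_3\ge A_1$. Here $A_1\gtrsim\delta$ because $d_*>0$. ∎

## 5. Uniform asymptotics of the Wronskians

From each $e_i$, draw the ray that prolongs the angle bisector away from $T$. Choose a branch of $\sqrt P$ on the complement of the three rays. Let $\omega_i$ be the integral of $dx/(2\sqrt P)$ along the two sides of the $i$-th ray, with the boundary orientation. Then $\sum\omega_i=0$. Any two of the $\omega_i$ form a basis, since the corresponding cycles meet once. We use these periods to define the $S_i$.

**Lemma 6.** *Let $E_0\in\Gamma_j$ be admissible. Evaluate $s$, $\rho$ and $\Lambda=\Lambda_j$ at $E_0$, and put $R=\lambda\rho/\sqrt s$. There is a constant $c>0$ such that the $Z_i$ continue holomorphically to $D=\{|E-E_0|<c\rho\}$. If $R$ exceeds a constant, then $S_1S_2S_3\ne0$ on $D$, and*
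$$\frac{S_k}{S_l}=\pm e^{\pi\mathrm i\lambda(1-Z_j)+O(|\Lambda|/R)},\qquad \frac{S_l}{S_j}=\pm e^{\pi\mathrm i\lambda(1-Z_k)+O(1/R)}, \tag{11}$$
*with constant signs and holomorphic error terms.*

*Proof.* We use the Liouville–Green method [O, Chapter 6]. Take a path outside $T$ from $\infty$ to $e_i$, homotopic to the $i$-th ray. Lift it to a path from $z=0$ to $\pm\omega_i/2$. Define $\xi$ and $h$ by
$$d\xi=-\tfrac12Q\,dx,\qquad \xi=\log z+o(1)\ \ (z\to0),\qquad \psi=(x-E)^{-1/4}e^{\lambda\xi}h.$$
With dots denoting $d/d\xi$, equation (10) becomes $\ddot h+2\lambda\dot h=gh$, where
$$g=-\frac x{4(x-E)}+\frac{P'(x)}{2(x-E)^2}-\frac{5P(x)}{4(x-E)^3}.$$
Note that $g=O(1/x)$ at infinity. Put $V_i=\int|g|\,|d\xi|$ along the path.

Suppose that $\operatorname{Re}\xi$ increases along the path and that $V_i\le\lambda$. Iterating the Volterra equation
$$h(\xi)=1+\frac1{2\lambda}\int^\xi\bigl(1-e^{-2\lambda(\xi-\xi')}\bigr)gh\,d\xi'$$
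gives
$$h=1+O(V_i/\lambda),\qquad \dot h=\int^\xi e^{-2\lambda(\xi-\xi')}gh\,d\xi'=O(V_i). \tag{12}$$
The resulting solution of (10) is asymptotic to $z^{n+1}$, so it is $\psi$. Since $dx/dz=0$ at the endpoint, (2) yields
$$S_i=\pm2\lambda\,e^{2\lambda\xi(e_i)+\epsilon_i},\qquad e^{\epsilon_i}=h(h+\dot h/\lambda)\big|_{e_i}=1+O(V_i/\lambda).$$

By (4), $2\xi(e_k)-2\xi(e_l)\equiv\pi\mathrm i(1-Z_j)$ modulo $2\pi\mathrm i$. This continues $Z_j$ to $D$, because the paths below avoid $D$. As $2\lambda$ is an integer, the ambiguity affects only signs. It remains to choose paths for which
$$\epsilon_i=O(1/R)\ \text{ for all }i,\qquad \epsilon_k-\epsilon_l=O\Bigl(\frac{|d|}{\lambda s^{3/2}}\Bigr). \tag{13}$$
The last bound is $O(|\Lambda|/R)$ by Lemma 5(b). Fix a large constant $K_0$, so that $s>K_0|d|$ forces $j=1$. Then take $c$ small.

*Case 1: $s\le K_0|d|$.* Use the three rays. Measure arguments from the outward direction of the $i$-th ray. On this ray $|\arg(x-E_0)|\le A_i/2$. The two numbers $\arg(x-e_{i'})$, $i'\ne i$, have opposite signs and modulus at most $A_i/2$. Hence $|\arg d\xi|\le A_i/2+O(c)$, which is less than $\pi/2$ except possibly for $i=2$ in Setting B.

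In that exceptional case $d_*>0$, so the sides at $e_2$ have lengths bounded below. The two arguments are then bounded away from $0$ when $|x-e_2|\le2$, and have modulus at most $\pi/4$ otherwise. The modulus of their sum is therefore bounded away from $\pi/2$. So $\operatorname{Re}\xi$ increases in this case too.

Let $t=|x-e_i|$ and $r=|E_0-e_i|$, and let $b$ be the length of the shorter side at $e_i$. Then $r\lesssim b$ and
$$|x-E|\asymp t+r,\qquad|P|\asymp t(t+b)(t+1),\qquad|g|\lesssim\frac{t+b}{(t+r)^2}.$$
Consequently
$$V_i\lesssim\int_0^\infty\frac{\sqrt{t+b}}{\sqrt t\,(t+r)^{3/2}}\,dt\lesssim\frac{\sqrt b}r .$$
By Lemma 5(a), $V_j\lesssim\sqrt s/\rho$ and $V_k,V_l\lesssim|d|^{-1/2}$. Since $s\asymp|d|$, this gives (13).

*Case 2: $s>K_0|d|$.* Now $j=1$, $|E|\asymp s$, and $|\arg E|$ is small. For $e_1$ use the ray, to which the preceding estimate still applies.

For $e_2$ and $e_3$, put $x=p+d^2/(4p)$, so that
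$$d\xi=-\frac12\sqrt{\frac{E-x}{1-x}}\,\frac{dp}p.$$
Let $p$ run along the real axis from $-\infty$ to $-|d|$. Then let $\log p$ move linearly until $p=\pm d/2$, keeping $\arg d\le\arg p\le\pi+\arg d$. Both paths lie in the half-plane bounded by the line $e_2e_3$ that does not contain $e_1$. So do the rays from $e_2$ and $e_3$, and the homotopy classes agree.

On the first part, $|x-p|\le|p|/4$, so the square root has argument less than $\pi/4$ in modulus. On the second part its argument is as small as we wish, while the direction of $-d\log p$ makes an angle at most $\arctan(\pi/\log2)$ with the positive axis. Thus, with $u=|p|$,
$$\operatorname{Re}d\xi\asymp|d\xi|\asymp\sqrt{\frac{s+u}{1+u}}\,\frac{|du|}u,\qquad|g|\lesssim\frac u{(s+u)^2}.$$
It follows that $V_2,V_3\lesssim s^{-1/2}$, which gives the first part of (13).

The two paths, and hence the two functions $h$, agree up to $p=-|d|$. Beyond that point, (12) gives, for some constant $c'>0$,
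$$|\dot h|\lesssim s^{-3/2}\int_{|p|}^\infty(|p|/u)^{c'\lambda\sqrt s}\,du\lesssim\frac{|d|}{\lambda s^2}.$$
Here we used that $\lambda\sqrt s\gtrsim R$ is large. The final parts of the paths have $\xi$-length $O(\sqrt s)$. Therefore $\epsilon_2-\epsilon_3=O(|d|/(\lambda s^{3/2}))$, as required. ∎

## 6. Pairs of roots with opposite signs

A *site* is an admissible point $E_0\in\Gamma_j$ such that
$$\mu:=\lambda Z_j(E_0)\in\tfrac12+\mathbb Z,\qquad0<\mu\le\lambda m_j-1.$$
Along $\Gamma_j$, use $\mu=\lambda Z_j$ as a parameter and write $\lambda Z_k=\phi+\mathrm iv$. By (8),
$$\frac{d(\phi+\mathrm iv)}{d\mu}=-\sigma_j,\qquad v=0\ \text{ at }\mu=\lambda m_j. \tag{14}$$
Call a site *good* if
$$\operatorname{dist}(\phi,\tfrac12+\mathbb Z)\ge C_1\epsilon,\qquad\text{where }\epsilon=R^{-1}+e^{-v}.$$
Call it *bad* otherwise.

**Lemma 7.** *If the constant $C_1$ is large enough, then $\mathcal N_n\le n-\#\{\text{good sites}\}$.*

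*Proof.* At a good site $\epsilon\le1/(2C_1)$, so Lemma 6 applies. Put $L=1+\log^+(1/|\Lambda|)$. After decreasing $c$, the ratio $\Lambda_j(E)/\Lambda$ is close to $1$ on $D$. Hence $|Z_j'|\asymp s^{-1/2}$ and $\operatorname{Im}\sigma_j\asymp|\sigma_j|\asymp L$ on $D$.

By Cauchy's estimate, after decreasing $c$ again, $w=\lambda Z_j-\mu$ is univalent on $D$. Its image contains a disc about $0$ of radius comparable to $R$, and so contains $|w|\le1$. Integrating (14) over $0\le w\le1$ gives $v\gtrsim L$. Hence $e^{-\pi v}\lesssim\epsilon/L$.

Since $\lambda-\mu\in\mathbb Z$ and $L|\Lambda|\lesssim1$, formula (11) reads
$$\frac{S_k}{S_l}=\pm e^{-\pi\mathrm iw+\alpha(w)},\qquad \alpha=O(\epsilon/L),$$
$$U(w):=\frac{S_j}{S_l}=\pm\mathrm i\,e^{\pi\mathrm i\phi-\pi v+O(L|w|+1/R)}.$$
In particular $U=O(\epsilon/L)$ for $|w|\le1/L$. By Rouché's theorem, for each $\varepsilon=\pm1$ the equation
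$$-\pi\mathrm iw+\alpha(w)=\log(1+\varepsilon U(w))$$
has a solution $w_\varepsilon=O(\epsilon/L)$. At this solution $S_k^2=(S_l+\varepsilon S_j)^2$. So we obtain a root of $\ell_n$ whose sign is that of $\varepsilon\operatorname{Im}U(w_\varepsilon)$.

The number $\operatorname{Im}U(w_\varepsilon)$ has the sign of $\pm\cos(\pi\phi+O(\epsilon))$, where the leading sign does not depend on $\varepsilon$. At a good site this sign is nonzero and is the same for both solutions. The two roots therefore have opposite signs.

Different sites give different roots. Indeed, $j$ is determined as the index of the smallest $|S_i|$. If the discs of two sites on $\Gamma_j$ overlap, their intersection is connected and meets the interior of the convex set $T$. So the continuations of $Z_j$ agree there, and $|w|<\frac12$ determines $\mu$. Lemma 3(c) completes the proof. ∎

## 7. Proof of Theorem 1

### The upper bound

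Suppose that $\mathcal N_n(\tau)-n/2\to+\infty$ along a sequence of pairs $(n,\tau)$. Then $n\to\infty$ because $\mathcal N_n\le n$, and the tori are eventually not rectangular. After passing to a subsequence, we are in Setting A or Setting B.

*Setting A.* By (9) and Lemma 5(b), there is $c_0>0$ such that on all three arcs
$$c_0\le\operatorname{Re}\sigma_j\le1-c_0,\qquad\operatorname{Im}\sigma_j\ge c_0.$$
By (14), the values of $\phi$ at consecutive sites differ by a number in $[c_0,1-c_0]$. So at least one of any two consecutive sites satisfies $\operatorname{dist}(\phi,\frac12+\mathbb Z)\ge c_0/2$.

Consider the sites with $C_2\le\mu\le\lambda m_j-C_2$. They satisfy $R\gtrsim C_2$ by Lemma 5(c), and $v\ge c_0C_2$ by (14). For a large constant $C_2$, they therefore satisfy $C_1\epsilon\le c_0/2$. Hence there are at least
$$\sum_j\tfrac12(\lambda m_j-2C_2-2)=\tfrac\lambda2-3C_2-3$$
good sites. Lemma 7 gives $\mathcal N_n\le n/2+3C_2+3$, a contradiction.

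*Setting B.* By (5), on the parts of $T$ over $I_1$ and $I_3$, the functions $Z_1$ and $Z_3$ converge uniformly to
$$Z_1^*(E)=\frac1\pi\int_E^1|Q|\,dx,\qquad Z_3^*(E)=\frac1\pi\int_{-d_*}^E|Q|\,dx,$$
computed with $d=d_*$. We omit the index $3$ if $d_*=0$. The total increments of these functions over $(d_*,1)$ and $(-d_*,d_*)$ have absolute values adding up to
$$\frac1\pi\int_{-d_*}^1\frac{dx}{\sqrt{(1-x)(x+d_*)}}=1.$$
Choose $I_1,I_3$ so that the corresponding sum over them exceeds $0.9$.

The width of $T$ is $O(\delta|d|)$. So for $E\in T$ with $\operatorname{Re}E\in I_1$, the angles in formula (5) for $Z_2$ satisfy
$$\beta_1=O(\delta|d|),\qquad\pi-\beta_3=O\Bigl(\frac{\delta|d|}{t+|d|}\Bigr).$$
Therefore
$$\operatorname{Im}Z_2\gtrsim1,\qquad0\le\operatorname{Re}Z_2\lesssim\int_0^1\frac{\delta|d|\,dt}{\sqrt t\,(t+|d|)^{3/2}}\lesssim\delta.$$
Over $I_3$, both $\beta_3$ and $\pi-\beta_1$ are $O(\delta)$. There $-\operatorname{Im}Z_2\gtrsim1$ and $0\le\operatorname{Re}Z_2\lesssim\delta$.

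It follows that $\Gamma_2$ does not meet the vertical strips over $I_1$ and $I_3$. So $E_*$ lies on the same side of each strip as $e_2$, and $\Gamma_j$ contains a subarc crossing the strip over $I_j$. These subarcs carry at least $0.9\lambda-o(\lambda)$ sites. All these sites have $R,v\gtrsim\lambda$, and hence $\epsilon=O(1/\lambda)$.

At these sites $\phi\equiv\pm\lambda\operatorname{Re}Z_2$ modulo $\mathbb Z$. Thus a bad site satisfies
$$\lambda\operatorname{Re}Z_2\in\tfrac12+\mathbb Z+O(1/\lambda).$$
On each subarc, $\lambda\operatorname{Re}Z_2$ takes values in $[0,O(\lambda\delta)]$. Its $\mu$-derivative is $-\operatorname{Re}\sigma_1$ or $\operatorname{Re}\sigma_3-1$. By (9) and Lemma 5(b), this derivative is negative and has modulus $\gtrsim\delta$.

If $\lambda\delta$ is smaller than a suitable constant, none of these sites is bad. Otherwise only $O(\lambda\delta)$ half-integers are relevant, and each accounts for $O(1+1/(\lambda\delta))=O(1)$ bad sites. In either case there are $o(\lambda)$ bad sites. Lemma 7 gives $\mathcal N_n\le0.1n+o(n)$, again a contradiction. ∎

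### The lower bound

Fix $n$ and return to the original normalization of (1). Let $\tau=\frac12+\mathrm ib$ with $b\to\infty$, and put
$$B=\tfrac{\pi^2}3n(n+1)-\pi^2\nu^2,\qquad\nu\in[\tfrac12,n+\tfrac12].$$
For $|\operatorname{Im}z|\le b/2$, the potential in (1) is
$$\frac{\pi^2n(n+1)}{\sin^2\pi z}-\pi^2\nu^2+O(e^{-\pi b}).$$
All limits below are uniform in $\nu$.

By (2), $S(1)$ is real and has a finite limit. This limit is nonzero. Otherwise $\pi^2\nu^2$ would be a Dirichlet eigenvalue of $-\partial_z^2+\pi^2n(n+1)/\sin^2\pi z$ on $(0,1)$. But the lowest eigenvalue is $\pi^2(n+1)^2$, with eigenfunction $\sin^{n+1}\pi z$.

The real function $u(t)=\mathrm i^{-n-1}\psi(\mathrm it)$ solves
$$u''=\Bigl(\pi^2\nu^2+\frac{\pi^2n(n+1)}{\sinh^2\pi t}+O(e^{-\pi b})\Bigr)u.$$
Hence $u,u'>0$ and $u(b/2)\to\infty$, and the Riccati equation gives $(u'/u)(b/2)\to\pi\nu$. Continue $\psi$ horizontally from $\mathrm ib/2$ to $\tau/2$. On this segment the potential tends to $-\pi^2\nu^2$, so
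$$S(\tau)=\pm2\pi\mathrm i\nu\,u(b/2)^2\bigl(e^{-\pi\mathrm i\nu/2}+o(1)\bigr).$$

For large $b$ and each odd $m$ with $1\le m\le n$, there is therefore $\nu\in(m-\frac12,m+\frac12)$ at which $S(\tau)$ is real. At this value $S(\bar\tau)=S(\tau)$ and $0<|S(1)|<|S(\tau)|$. Lemma 3(a), applied to the periods $\tau,\bar\tau,-1$, gives unitary monodromy. Hence $\mathcal N_n(\tau)\ge\lceil n/2\rceil$. ∎

## 8. Proof of Theorem 2

A fixed non-rectangular torus is in Setting A. On $\Gamma_j$, write $\operatorname{Re}Z_k=F(Z_j)$. Then $F$ is real analytic on $(0,m_j)$, $F'=-\operatorname{Re}\sigma_j$, and $\phi=\lambda F(\mu/\lambda)$.

We restrict $\mu/\lambda$ to compact subintervals of $(0,m_j)$, which loses an arbitrarily small proportion of the sites. There $R,v\asymp\lambda$, so $\epsilon=O(1/\lambda)$.

*Suppose $e_j$ is not an apex.* Put $\gamma=(e_k-e_j)/(e_l-e_j)$. Expanding (5), (7) and the nome at $E=e_j$ gives
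$$q(\Lambda_j)=q_1Z_j\Bigl(1+\tfrac34\bigl(\gamma^{1/2}+\gamma^{-1/2}\bigr)Z_j+O(Z_j^2)\Bigr),\qquad q_1\ne0.$$
Since $\gamma\notin\mathbb R$ and $|\gamma|\ne1$, the number $\gamma^{1/2}+\gamma^{-1/2}$ is not real. So $\arg q=\pi\operatorname{Re}\sigma_j$ is not constant on $\Gamma_j$, and $F''$ has only isolated zeros.

Take a compact interval on which $F''\ne0$, and fix an integer $M$. If the sites $\mu$ and $\mu+r$ are both bad, with $1\le r\le M$, then
$$rF'(\mu/\lambda)\in\mathbb Z+O_M(1/\lambda).$$
As $|F''|$ is bounded below, this holds for only $O_M(1)$ values of $\mu$. The interval therefore has at most $\lambda/M+O_M(1)$ bad sites. Since $M$ is arbitrary, $\Gamma_j$ carries $m_jn-o(n)$ good sites.

*Suppose $e_j$ is an apex.* By (5), $Z_j$ is positive on the part of the symmetry axis inside $T$, so $\Gamma_j$ lies on that axis. There $Z_l=\overline{Z_k}$, and hence $\phi=(\lambda-\mu)/2$. The sites with $\lambda-\mu$ even give $m_jn/2-o(n)$ good sites.

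Combining the two cases with Lemma 7 gives
$$\limsup_{n\to\infty}\frac{\mathcal N_n}n\le\frac12\sum_{e_j\text{ an apex}}m_j.$$

For the reverse inequality, let $e_j$ be an apex and take a site with $\lambda-\mu$ odd. Equation (10) can be written
$$y''=n(n+1)(x-\tilde E)y,\qquad\tilde E=\frac{\lambda^2E}{n(n+1)}=E+O(\lambda^{-2}).$$
When $\tilde E$ lies on the axis, this equation is invariant under a reflection of the lattice. The reflection preserves $\pm\omega_j$ and exchanges $\pm\omega_k$ with $\pm\omega_l$. Thus
$$\overline{S_j/S_l}=\pm S_j/S_k.$$

Let $\tilde E$ run over the part of $\Gamma_j$ where $|\lambda Z_j-\mu|\le\frac12$. By (11), $S_j/S_l$ is nonzero and exponentially small there. Up to a fixed multiple of $\pi$, its argument runs from $\pi/4+o(1)$ to $-\pi/4+o(1)$. So $S_j/S_l$ is real at an interior point, and at that point $S_k=\pm S_l$.

By Lemma 3(a), the monodromy is unitary at that point. This gives $m_jn/2-o(n)$ values of $B$ for each apex. They are all distinct, because the arcs $\Gamma_j$ meet only at $E_*$. ∎
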